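\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\ER}{ER}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\sh}{sh}

\title[The error term for $H$-free orientations and colourings]
{The error term for counting $H$-free orientations and colourings of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem of Erd\H{o}s of estimating $D(n,H)$, the maximum number
of orientations of an $n$-vertex graph which avoid a fixed oriented graph~$H$.
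We show that $\log D(n,H)=t_r(n)+\Theta\big(\log D(n,\cM_H)\big)$ whenever
$\chi(H)=r+1\ge3$, where $t_r(n)$ is the Tur\'an number and $\cM_H$ is the
oriented decomposition family of~$H$. This error term is zero, or has order
$1$, $\log n$, $n$ or $n\log n$, or is at least $n^{1+\varepsilon}$, and we
characterise each case. This sharpens the estimate of Buci\'c, Janzer and
Sudakov. We also obtain the order of the error term in the
Erd\H{o}s--Rothschild problem for two and three colours, and we settle three
conjectures of Sheats.
\end{abstract}

\maketitle

\section{Introduction}

We count orientations of a graph~$G$ which contain no copy of a given oriented
graph. More precisely, for a family~$\cH$ of oriented graphs let $D(G,\cH)$ be
the number of orientations of~$G$ in which no member of~$\cH$ appears as a
subgraph, and let $D(n,\cH):=\max_{v(G)=n}D(G,\cH)$. Throughout, $F$ is a graph
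with $\chi(F)=r+1\ge3$, and~$H$ is an orientation of~$F$. We write $t_r(n)$ for
the number of edges of the $r$-partite Tur\'an graph $T_r(n)$, and $\log$ for
the logarithm to base~$2$.

The problem of determining or estimating $D(n,H)$ was posed by
Erd\H{o}s~\cite{Er74} in 1974. Every orientation of an $F$-free graph is
$H$-free, so $D(n,H)\ge2^{\ex(n,F)}$. Alon and Yuster~\cite{AY} proved that
equality holds for large~$n$ if~$H$ is a tournament. Buci\'c, Janzer and
Sudakov~\cite{BJS} proved the same for directed odd cycles, and noted that
their proof applies whenever~$F$ is \emph{edge-critical}, that is, has an edge
whose removal lowers the chromatic number. For arbitrary~$F$, Kozma and
Moran~\cite{KM} showed that $D(n,H)$ is at most the number of $F$-free graphs
on~$[n]$, and this gives the following estimate.

\begin{theorem}[see~\cite{BJS,KM}]\label{thm:known}
If $\chi(F)=r+1\ge3$ then $\log D(n,H)=t_r(n)+o(n^2)$.
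\end{theorem}

The work of Balogh, Bollob\'as and Simonovits~\cite{BBS04,BBS09} on $F$-free
graphs improves the error term to $O(n^{2-\gamma})$ for some $\gamma>0$.
However, a bound obtained in this way depends only on~$F$, and we shall see that
the true order of the error term depends on the orientation.

The systematic study of graphs which are not edge-critical was begun by
Sheats~\cite{Sh}. It uses the following version of the decomposition family of
Simonovits. Delete from~$H$ the union of $r-1$ independent sets, some of which
may be empty, and then delete all isolated vertices. The oriented graphs which
arise in this way form the \emph{decomposition family}~$\cM_H$, and their
underlying graphs form the family~$\cM_F$. Each of them has at least one edge.
Sheats obtained a better upper bound when a minimal member of~$\cM_F$ is a
star which occurs in~$\cM_H$ both as an in-star and as an out-star, and found
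$D(n,H)$ for some orientations of fans.

She also made three conjectures. A \emph{bowtie} consists of two triangles with
one common vertex, its \emph{centre}. Its extremal number is
$t_2(n)+1$~\cite{EFGG}. An oriented bowtie has \emph{type} $(i,j)$, where
$i\le j$, if one triangle contains~$i$ and the other~$j$ of the edges entering
the centre. Type $(1,1)$ is solved in~\cite{Sh}. Let~$G_n$ be the complete
tripartite graph with classes of size $1$, $\lfloor(n-1)/2\rfloor$ and
$\lceil(n-1)/2\rceil$.

\begin{conjecture}[Sheats~\cite{Sh}]\label{conj}
The following hold for large~$n$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If~$H$ is a bowtie of type $(0,0)$, $(2,2)$ or $(0,2)$, then
$D(n,H)=D(G_n,H)$.
\item If~$H$ is a bowtie of type $(1,2)$ or $(0,1)$, then
$D(n,H)=2^{\ex(n,F)}$.
\item If~$\cM_H$ contains every orientation of every minimal member of~$\cM_F$,
then $D(n,H)=2^{\ex(n,F)}$.
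\end{enumerate}
\end{conjecture}

Our main result gives the order of the error term in Theorem~\ref{thm:known}
for every~$H$. It is the answer to the same counting problem for the
decomposition family.

\begin{theorem}\label{thm:orient}
For every orientation~$H$ of a graph~$F$ with $\chi(F)=r+1\ge3$ there are
$c,C>0$ such that for all sufficiently large~$n$ we have
\[
t_r(n)+c\log D(n,\cM_H)\le\log D(n,H)\le t_r(n)+C\log D(n,\cM_H)\,.
\]
\end{theorem}

If~$F$ is edge-critical then $D(n,\cM_H)=1$, and we recover the exact result
mentioned above. For the other graphs we can make the error term explicit.
Following~\cite{BJS}, we call an oriented graph \emph{$1$-almost antidirected}
if its vertices split into independent sets $A$ and~$B$ such that the vertices
of~$A$ have in-degree at most one and those of~$B$ have out-degree at most one.

\begin{theorem}\label{thm:classes}
If~$F$ is not edge-critical, then $\log D(n,H)-t_r(n)$ is
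\begin{enumerate}[label={\rm(\alph*)}]
\item $\Theta(1)$ if~$\cM_H$ contains a matching, a star with at most one edge
entering its centre, and a star with at most one edge leaving its centre;
\item $\Theta(\log n)$ if~$\cM_H$ contains a matching and a star, but {\rm(a)}
does not apply;
\item $\Theta(n)$ if~$\cM_H$ contains a $1$-almost antidirected forest, but not
both a matching and a star;
\item $\Theta(n\log n)$ if~$\cM_H$ contains a forest, but no $1$-almost
antidirected forest;
\item $\Omega\big(\ex(n,\cM_F)\big)$ and $O\big(\ex(n,\cM_F)\log n\big)$ if
$\cM_H$ contains no forest. In this case $\ex(n,\cM_F)\ge n^{1+\varepsilon}$
for some $\varepsilon>0$ and all large~$n$.
\end{enumerate}
\end{theorem}

For example, bowties of type $(0,2)$ fall under~(a) and those of type $(0,0)$
under~(b). An orientation of $K_{1,4,4}$ falls under~(c) if the dominating
vertex is a source, and under~(d) if this vertex has two in-neighbours in each
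large class. In case~(e) we leave a logarithmic gap to $\ex(n,\cM_F)$, a
function whose order is itself unknown in general.

Our method also applies to the companion problem of Erd\H{o}s and
Rothschild~\cite{Er74}. Let $\ER_s(n,F)$ be the maximum number of
$s$-edge-colourings of an $n$-vertex graph without a monochromatic~$F$.
Extending a result of Yuster~\cite{Yu}, Alon, Balogh, Keevash and
Sudakov~\cite{ABKS} proved that $\ER_s(n,F)=s^{t_r(n)}$ if $s\in\{2,3\}$, $F$ is
edge-critical and~$n$ is large. For other~$F$ their method gives the exponent
up to $o(n^2)$.

\begin{theorem}\label{thm:ER}
For every graph~$F$ with $\chi(F)=r+1\ge3$ there are $c,C>0$ such that for
$s\in\{2,3\}$ and all sufficiently large~$n$ we have
\[
t_r(n)+c\cdot\ex(n,\cM_F)\le\log_s\ER_s(n,F)\le t_r(n)+C\cdot\ex(n,\cM_F)\,.
\]
\end{theorem}

Finally, we settle all three parts of Conjecture~\ref{conj}.

\begin{theorem}\label{thm:sheats}
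Let~$n$ be sufficiently large.
\begin{enumerate}[label={\rm(\alph*)}]
\item Conjecture~\ref{conj}{\rm(a)} holds, and~$G_n$ is the only extremal graph.
\item Conjecture~\ref{conj}{\rm(b)} holds for even~$n$. For odd~$n$ it fails,
and~$G_n$ is the only extremal graph.
\item There is an~$H$ which satisfies the hypothesis of
Conjecture~\ref{conj}{\rm(c)} and has $D(n,H)\ge\frac32\cdot2^{\ex(n,F)}$.
\end{enumerate}
\end{theorem}

\section{Outline of the proof and auxiliary lemmas}

From now on we write $t(n):=t_r(n)$, $h:=v(F)$ and $g(n):=\log D(n,\cM_H)$. The
function~$g$ is non-decreasing, since members of~$\cM_H$ have no isolated
vertices.

We start with the lower bounds. Let $m:=\lceil n/r\rceil$, and insert an
$m$-vertex graph with $2^{g(m)}$ orientations free of~$\cM_H$ into a largest
class of $T_r(n)$. Each of these orientations, together with any orientation
of $T_r(n)$, is $H$-free. Hence $\log D(n,H)\ge t(n)+g(m)$. Now apply Shearer's
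entropy inequality~\cite{CGFS} to a uniformly random $\cM_H$-free orientation
of an optimal $n$-vertex graph and its restrictions to all $m$-sets. This gives
$\binom{n-2}{m-2}g(n)\le\binom nm g(m)$, so $g(m)\ge g(n)/(2r^2)$ for
large~$n$. In the same way, with plain averaging in place of Shearer's
inequality,
\[
\log_s\ER_s(n,F)\ge\ex(n,F)\ge t(n)+\ex(m,\cM_F)
\ge t(n)+\frac{\ex(n,\cM_F)}{2r^2}\,.
\]

The upper bound in Theorem~\ref{thm:orient} follows from the next result.

\begin{theorem}\label{thm:main}
There is a constant~$C$ such that for all sufficiently large~$n$ we have
\begin{equation}\label{eq:general}
\log D(n,H)\le t(n)+r\cdot g(n)+Cn\,.
\end{equation}
Suppose in addition that~$\cM_H$ contains a star and a matching, that
$\alpha>0$ is sufficiently small and that~$n$ is large in terms of~$\alpha$.
Then every $n$-vertex graph~$G$ with $D(G,H)\ge2^{t(n)}$ has a vertex partition
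$V_1,\dots,V_r$ and a set~$X$ of fewer than $rh$ vertices such that
\begin{enumerate}[label={\rm(\roman*)}]
\item $\big||V_i|-n/r\big|\le\alpha n$ for all~$i$;
\item vertices of~$X$ have at least $\alpha n$ neighbours in every~$V_i$, and
vertices of $V_i\setminus X$ have fewer than $\alpha n$ neighbours in~$V_i$;
\item for all but $o(2^{t(n)})$ of the $H$-free orientations of~$G$ there is a
vertex partition $U_1,\dots,U_r$ with $U_i\setminus X=V_i\setminus X$ whose
classes all induce $\cM_H$-free oriented graphs.
\end{enumerate}
\end{theorem}

Indeed, if~$\cM_H$ does not contain both a star and a matching, then
$g(n)\ge\lfloor n/2\rfloor$ by Fact~\ref{fc:g} below, and~\eqref{eq:general}
suffices. Otherwise~(iii) gives
\[
D(n,H)\le\big(r^{rh}+o(1)\big)\,2^{t(n)+r\cdot g(n)}\,,
\]
which suffices if $g(n)\ge1$. In the remaining case~$\cM_H$ contains the single
edge. Then~(iii) shows that~$G$ is $r$-partite, and so $D(n,H)=2^{t(n)}$.

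The proof of Theorem~\ref{thm:main} (see Section~\ref{sec:main}) goes as
follows. As in~\cite{ABKS,AY}, almost every $H$-free orientation has a partition
into~$r$ classes between which it looks random (Lemmas~\ref{lem:stab}
and~\ref{lem:rich}). Consider a copy of a member of~$\cM_H$ whose vertices
carry almost no entropy towards one class. This copy does not extend to~$H$,
so it also loses entropy towards a second class (Lemma~\ref{lem:copies}).
Arguments of this kind appear in~\cite{ABKS,AY,Sh}. Each such copy costs an
exponential factor, so we may remove them all (Lemma~\ref{lem:cheap}).

The main difficulty is that~$G$ need not be close to $r$-partite. Suppose, for
instance, that every member of~$\cM_H$ contains a directed path with two edges.
Then we can add a complete bipartite graph, directed one way, to a class of
$T_r(n)$ and still have $2^{t(n)}$ orientations. So small entropy cannot be
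read off from small degree. Instead we find a bounded set~$B$ such that, for
every vertex, the directions of its edges to some class can be predicted from
the edges at~$B$ (Lemma~\ref{lem:predict}). Bounded sets of representatives are
used in a similar way for hereditary properties by Alon, Balogh, Bollob\'as and
Morris~\cite{ABBM}.

\subsection{Notation}

We treat both problems at once. In the \emph{oriented setting} we put $s:=2$
and $\Sigma:=\{+,-\}$. A \emph{labelling}~$\omega$ of~$G$ is an orientation, and
$\omega(u,v)$ is~$+$ if the edge $uv$ is directed towards~$v$ and~$-$ if it is
directed towards~$u$. It is \emph{admissible} if it is $H$-free, and
$\cM:=\cM_H$. In the \emph{coloured setting} we have $s\in\{2,3\}$ and
$\Sigma:=[s]$. A labelling is an edge-colouring, it is admissible if it has no
monochromatic~$F$, and~$\cM$ consists of the monochromatic members of~$\cM_F$
in all colours. In both settings $\omega(u,v):=0$ if $uv$ is not an edge.

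The graph~$G$ always has vertex set~$V$ of size~$n$, and~$n$ is sufficiently
large in terms of all constants. By a \emph{partition} we mean a partition
$\Pi=(V_1,\dots,V_r)$ of~$V$. An edge is \emph{inner} if it lies in a class,
and \emph{crossing} otherwise. There are at most $t(n)$ crossing pairs. We say
that~$\Pi$ is \emph{$\lambda$-rich} for~$\omega$ if the following hold.
\begin{enumerate}[label={\rm(R\arabic*)}]
\item $\big||V_i|-n/r\big|\le\lambda n$ for all~$i$.
\item Let~$J$ be a labelled graph on at most~$h$ vertices with a proper vertex
colouring $\psi\colon V(J)\to[r]$, and let $Y_u\subseteq V_{\psi(u)}$ have size
at least $\lambda n$ for each $u\in V(J)$. Then~$\omega$ contains a copy of~$J$
in which each~$u$ lies in~$Y_u$.
\end{enumerate}
We write $\ent$ for the binary entropy function, so that~$V$ has at most
$2^{\ent(\alpha)n}$ subsets of size at most $\alpha n$ when $\alpha\le1/2$.
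Finally, we set $\mu:=3^{-h}/(4r)$.

\subsection{Auxiliary lemmas}

The first four lemmas hold in both settings. We begin with a stability
statement, whose proof follows~\cite{ABKS,AY}.

\begin{lemma}\label{lem:stab}
For every $\gamma>0$ there is $\delta>0$ such that the following hold for
every~$G$.
\begin{enumerate}[label={\rm(\alph*)}]
\item There are at most $s^{t(n)+\gamma n^2}$ admissible labellings.
\item There is a set of at most $s^{\gamma n^2}$ pairs $(\Pi,\rho)$, where~$\Pi$
is a partition and~$\rho$ labels its inner edges, such that all but at most
$s^{t(n)-\delta n^2}$ admissible labellings extend one of these~$\rho$.
\item In the coloured setting, if there are at least $s^{t(n)}$ admissible
labellings, then some partition has at most $\gamma n^2$ inner edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta:=\gamma/300$ and choose $0<\varepsilon\ll d\ll\delta$. Let~$\omega$
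be admissible. By the directed~\cite{AS} or the multicoloured~\cite{KS}
regularity lemma, $V$ has an equitable partition into clusters $C_1,\dots,C_k$,
where $1/\varepsilon\le k\le k_0(\varepsilon)$, with the following property.
For all but $\varepsilon k^2$ pairs $a<b$, each of the bipartite graphs
$\{(u,v)\in C_a\times C_b\colon\omega(u,v)=\sigma\}$ with $\sigma\in\Sigma$ is
$\varepsilon$-regular. For a regular pair let $L_{ab}$ be the list of labels
which have density at least~$d$. For the other pairs let $L_{ab}:=\emptyset$.

An edge is \emph{exceptional} if it lies in a cluster or if its label is not in
the relevant list. There are at most $3dn^2\le\delta n^2$ such edges. The
\emph{frame} of~$\omega$ consists of the clusters, the lists, and the
exceptional edges with their labels. Since $d\ll\delta$, there are at most
$s^{\delta n^2}$ frames.

Fix a frame, and let~$m_j$ be the number of pairs with $|L_{ab}|=j$. By the
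embedding lemma (see~\cite{KS}), the graph~$\Gamma$ of pairs with
$L_{ab}=\Sigma$ is $K_{r+1}$-free. So $x:=t(k)-m_s\ge0$. In the coloured setting
the pairs whose list contains a given colour also form a $K_{r+1}$-free graph.
Hence in this setting $\sum_jjm_j\le s\,t(k)$, that is,
\begin{equation}\label{eq:lists}
\sum_{j<s}jm_j\le sx\,.
\end{equation}
For $s=3$ this gives $m_2\log_32\le0.95x$. In all cases, therefore, the number
of labellings with this frame is at most
\[
\prod_{L_{ab}\ne\emptyset}|L_{ab}|^{|C_a||C_b|}
\le s^{(t(k)-x/20)\lceil n/k\rceil^2}
\le s^{t(n)-xn^2/(20k^2)+o(n^2)}\,.
\]
This proves~(a). It also shows that the frames with $x>60\delta k^2$ account for
at most $s^{t(n)-\delta n^2}$ labellings in total.

Now suppose that $x\le60\delta k^2$. F\"uredi~\cite{Fu} proved that a
$K_{r+1}$-free graph with~$k$ vertices and $t(k)-x$ edges can be made
$r$-partite by deleting at most~$x$ edges. Applied to~$\Gamma$, this groups the
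clusters into a partition~$\Pi$. At most $4x$ pairs inside its classes have
$|L_{ab}|\ge2$. In the coloured setting, by~\eqref{eq:lists}, at most $4x$ of
them have $L_{ab}\ne\emptyset$. Since $4x\lceil n/k\rceil^2\le241\delta n^2$,
both~(b) and~(c) follow.
\end{proof}

\begin{lemma}\label{lem:rich}
For every $\lambda>0$ there is $\delta>0$ such that the following hold for
every~$G$.
\begin{enumerate}[label={\rm(\alph*)}]
\item All but at most $s^{t(n)-\delta n^2}$ admissible labellings have a
$\lambda$-rich partition.
\item A partition with at most $\delta n^2$ inner edges is $\lambda$-rich for
all but at most $s^{t(n)-\delta n^2}$ labellings.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a partition~$\Pi$. We claim that~$\Pi$ fails to be $\lambda$-rich for at
most $s^{t(n)-\delta_0n^2}$ labellings of its crossing edges, where $\delta_0>0$
depends only on $\lambda$ and~$F$. This implies~(b), and together with
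Lemma~\ref{lem:stab}(b) for $\gamma=\delta_0/2$ it implies~(a).

If~(R1) fails, there are at most $t(n)-\lambda^2n^2/3$ crossing pairs, and the
claim holds. Put $\eta:=\lambda/\big(2h(2s)^h\big)$. Call a labelling
\emph{mixed} if, for all sets $A,B$ of size at least $\eta n$ in different
classes, each label occurs on at least $|A||B|/(2s)$ pairs of $A\times B$.

Suppose some such $A,B$ have fewer than $\frac34|A||B|$ edges between them. Then
there are at most $t(n)-\eta^2n^2/4$ crossing edges, and again the claim holds.
Otherwise, by Hoeffding's inequality, a uniformly random labelling fails to be
mixed with probability at most $s\,4^n\exp\big(-\eta^2n^2/(8s^2)\big)$.

It remains to see that mixed labellings satisfy~(R2). We embed the vertices
of~$J$ one by one. When we embed~$u$, we require that for each later
neighbour~$u'$ at least a $1/(2s)$ fraction of $Y_{u'}$ is joined to the image
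of~$u$ with the correct label, and we replace $Y_{u'}$ by these vertices. All
sets retain size at least $(2s)^{-h}\lambda n=2h\eta n$. As the labelling is
mixed, each~$u'$ excludes fewer than $\eta n$ vertices of~$Y_u$. So an unused
vertex is always available.
\end{proof}

A \emph{cheap system} assigns to each $S\subseteq V$ with $1\le|S|\le h$ a
family~$\cC_S$ of labellings of the edges meeting~$S$, such that
\begin{equation}\label{eq:cheap}
|\cC_S|\le s^{((1-1/r)|S|-\mu)n}\,.
\end{equation}
The set~$S$ is \emph{cheap} for~$\omega$ if the restriction of~$\omega$ to these
edges lies in~$\cC_S$. Given $\beta>0$, a \emph{cover} of~$\omega$ is a set of
at most $\beta hn$ vertices which meets every cheap set.

\begin{lemma}\label{lem:cheap}
Let $0<\beta\le\mu/(2h^2)$ and $\delta:=\mu\beta/4$. The following hold for
every~$G$ and every cheap system.
\begin{enumerate}[label={\rm(\alph*)}]
\item At most $s^{t(n)-\delta n^2}$ admissible labellings have no cover.
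\item Let~$\cA$ be a set of admissible labellings and let $R\ge1$. Suppose that,
for each $W\subseteq V$, the members of~$\cA$ which have~$W$ as a cover have at
most $R\,s^{t(n-|W|)}$ distinct restrictions to $G-W$. Then at most
$2R\,s^{t(n)-\mu n/4}$ members of~$\cA$ have a cheap set, and
$|\cA|\le2R\,s^{t(n)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given~$\omega$, choose disjoint cheap sets $S_1,\dots,S_m$ until either
$m=m_0:=\lfloor\beta n\rfloor$ or no further choice is possible. Let~$W$ be
their union and $w:=|W|\le hm$. If $m<m_0$ then~$W$ is a cover.

We have $t(j)-t(j-1)\ge(1-1/r)(j-1)$ for all~$j$, and thus
\[
(1-1/r)nw\le t(n)-t(n-w)+w^2\,.
\]
Moreover $w^2\le h^2m^2\le\mu nm/2$. There are at most $n^{hm}$ choices for the
sets. By~\eqref{eq:cheap}, for each choice the edges meeting~$W$ can be labelled
in at most
\[
s^{(1-1/r)nw-\mu nm}\le s^{t(n)-t(n-w)-\mu nm/2}
\]
ways. For $m=m_0$ we use Lemma~\ref{lem:stab}(a) to bound the number of
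labellings of $G-W$ by $s^{t(n-w)+\mu\beta n^2/8}$. So this case accounts for at
most $s^{t(n)-\delta n^2}$ labellings, which proves~(a).

In~(b), each value $m<m_0$ accounts for at most
$R\,s^{t(n)}(n^hs^{-\mu n/2})^m$ members of~$\cA$. Summing over $m\ge1$ and
adding the case $m=m_0$ gives the first bound. Adding the case $m=0$ gives the
second.
\end{proof}

The next lemma supplies our cheap sets.

\begin{lemma}\label{lem:copies}
There are $\kappa,\lambda_1>0$, depending only on~$F$, such that the following
holds for $0<\lambda\le\lambda_1$. Let~$\Pi$ be a partition. For each $v\in V$
and $i\in[r]$ let $\cQ_{v,i}$ be a set of at most $s^{\kappa n}$ labellings of
the edges from~$v$ to~$V_i$. Let $Z_i(\omega)$ be the set of those~$v$ for
which~$\omega$ extends a member of $\cQ_{v,i}$.

Then there is a cheap system, with $\cC_S=\emptyset$ for $|S|=1$, which has the
following property. If~$\omega$ is admissible and~$\Pi$ is $\lambda$-rich
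for~$\omega$, then the vertex set of every copy of a member of~$\cM$ inside some
$Z_i(\omega)$ is cheap.
\end{lemma}

\begin{proof}
Let~$\cC_S$ consist of the restrictions of all those~$\omega$ for which~$S$ is
such a vertex set. We have to check~\eqref{eq:cheap}.

Consider such an~$\omega$, with $S\subseteq Z_i(\omega)$ the vertex set of a
copy of $M\in\cM$. We claim that there are $j\ne i$ and $p\in\Sigma^S$ such that
fewer than $\lambda n$ vertices $x\in V_j\setminus S$ satisfy
$\big(\omega(v,x)\big)_{v\in S}=p$. Suppose not. Recall that~$M$ arises from a
forbidden labelled graph by deleting $r-1$ independent sets and a set~$I_0$ of
isolated vertices. Assign the former sets to the $r-1$ classes other than~$V_i$,
and put $Y_u:=V_i\setminus S$ for $u\in I_0$. For a vertex~$u$ assigned
to~$V_j$, let~$Y_u$ consist of the vertices of $V_j\setminus S$ which have the
labels towards~$S$ that~$u$ requires. Then~(R2) extends the copy of~$M$ to a
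forbidden graph, a contradiction.

There are $O(1)$ choices for $i$, $j$, $p$ and the labels inside~$S$. There are
at most $s^{h\kappa n}$ choices for the labels from~$S$ to~$V_i$, and at most
$2^{\ent(\lambda)n}$ for the set of vertices $x\in V_j\setminus S$ with
pattern~$p$. Every other vertex of $V_j\setminus S$ has at most $s^{|S|}-1$
possible patterns. This is also true if it is not adjacent to all of~$S$. Hence
\[
|\cC_S|\le O(1)\cdot s^{h\kappa n}\,2^{\ent(\lambda)n}\,
s^{|S|(n-|V_i|)}\,(1-3^{-h})^{|V_j|}\,.
\]
By~(R1) we have $n-|V_i|\le(1-1/r+\lambda)n$ and $|V_j|\ge n/(2r)$. So the last
factor is at most $s^{-1.8\mu n}$, and~\eqref{eq:cheap} follows if $\kappa$
and~$\lambda_1$ are small.
\end{proof}

We now turn to prediction. A set $\cP\subseteq\{+,-,0\}^L$ \emph{shatters}
$T\subseteq[L]$ if every vector in $\{+,-\}^T$ is the restriction of a member
of~$\cP$. The following lemma is due to Alon, Hanneke, Holzman and
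Moran~\cite{AHHM}. We include their short argument.

\begin{lemma}\label{lem:guess}
Let $L\ge2$ and suppose that $\cP\subseteq\{+,-,0\}^L$ shatters no $h$-set. Then
there are functions $f_k\colon\{+,-,0\}^{k-1}\to\{+,-\}$ such that, for every
$p\in\cP$, at most $h\log L$ indices $k\in[L]$ satisfy
$p_k=-f_k(p_1,\dots,p_{k-1})$.
\end{lemma}

\begin{proof}
Let $\sh(\cQ)$ be the number of sets shattered by~$\cQ$. For a given~$k$ put
$\cQ^\pm:=\{q\in\cQ\colon q_k=\pm\}$. A set shattered by $\cQ^+$ or $\cQ^-$
avoids~$k$, and if both shatter~$T$ then~$\cQ$ shatters $T\cup\{k\}$. Hence
$\sh(\cQ^+)+\sh(\cQ^-)\le\sh(\cQ)$.

Read~$p$ from left to right, starting with $\cQ=\cP$. At step~$k$ guess a
sign~$\sigma$ which maximises $\sh(\cQ^\sigma)$. If $p_k=-\sigma$,
replace~$\cQ$ by $\cQ^{-\sigma}$. Each such mistake at least halves $\sh(\cQ)$.
This number is initially at most~$L^h$, and it stays positive because
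$p\in\cQ$ throughout.
\end{proof}

Let~$\omega$ be an orientation and $B\subseteq V$. The \emph{trace} of a
vertex~$x$ on~$B$ is the vector $\big(\omega(b,x)\big)_{b\in B}$. A vertex~$v$
is \emph{$\alpha$-predictable on~$V_i$ from~$B$} if there is a function
$f\colon\{+,-,0\}^B\to\{+,-\}$ such that, for all but at most $\alpha n$
neighbours $x\in V_i$ of~$v$, the value of~$f$ at the trace of~$x$ is
$\omega(v,x)$. Note that the vertices of~$B$ are always predictable from~$B$.

\begin{lemma}\label{lem:predict}
For every $\alpha>0$ there are $K$ and $\lambda_2>0$ such that the following
holds for $0<\lambda\le\lambda_2$. If~$\Pi$ is $\lambda$-rich for an $H$-free
orientation~$\omega$, then there is a set~$B$ with $|B|<K$ from which every
vertex is $\alpha$-predictable on some class of~$\Pi$.
\end{lemma}

\begin{proof}
Choose $L\ge h$ with $h\log L\le\alpha L/2$. By Ramsey's theorem there is~$K$
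such that every $r$-colouring of the $h$-subsets of a $K$-set has a
monochromatic $L$-set. Let $\lambda_2:=3^{-K}\alpha/4$.

If the lemma fails, we can choose distinct vertices $b_1,\dots,b_K$, none of
which is $\alpha$-predictable on any class from its predecessors. Let~$B$ be
the set of these vertices. Let~$\cP_i$ be the set of traces on~$B$ which are
shared by at least $\lambda n$ vertices of $V_i\setminus B$.

No $h$-set $T\subseteq B$ is shattered by all the~$\cP_i$. Otherwise we could
place one colour class of an $(r+1)$-colouring of~$H$ in~$T$, and use~(R2) to
embed the other classes among vertices of $V_1,\dots,V_r$ with suitable traces.
By the choice of~$K$, there are therefore an index~$i$ and an $L$-set
$B'\subseteq B$ such that~$\cP_i$ shatters no $h$-subset of~$B'$.

Apply Lemma~\ref{lem:guess} to the restriction of~$\cP_i$ to~$B'$, in the given
order. Every $x\in V_i$ whose trace lies in~$\cP_i$ causes at most $h\log L$
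wrong guesses. So for some $b\in B'$ the guess for $\omega(b,x)$ is wrong for at
most $\alpha n/2$ of those~$x$ which are adjacent to~$b$. At most
$3^K\lambda n+K\le\alpha n/2$ vertices of~$V_i$ have a trace outside~$\cP_i$.
Thus~$b$ is $\alpha$-predictable on~$V_i$ from its predecessors, a
contradiction.
\end{proof}

Lastly, we record two simple bounds on~$g$.

\begin{fact}\label{fc:g}
If~$\cM_H$ contains both a star and a matching, then $g(n)=O(\log n)$.
Otherwise $g(n)\ge\lfloor n/2\rfloor$.
\end{fact}

\begin{proof}
In the first case, a graph with an $\cM_H$-free orientation has no matching of
size~$h$, and so it has a vertex cover of size at most $2h$. In such an
orientation every vertex has in-degree or out-degree less than~$h$. This leaves
at most $2n^h$ choices at each vertex of the cover. In the second case, every
orientation of $K_{1,n-1}$, or every orientation of a matching, is
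$\cM_H$-free.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We work in the oriented setting. Let $\kappa$ and~$\lambda_1$ be given by
Lemma~\ref{lem:copies}, and let $0<\alpha\le1/2$ satisfy
$\ent(\alpha)\le\kappa/2$.

\smallskip\noindent\textbf{Step~1.} We first prove~\eqref{eq:general}. Take $K$
and~$\lambda_2$ from Lemma~\ref{lem:predict}, let
$\lambda:=\min\{\lambda_1,\lambda_2\}$, and fix any $0<\beta\le\mu/(2h^2)$.

By Lemma~\ref{lem:rich}(a), all but $2^{t(n)-\Omega(n^2)}$ of the $H$-free
orientations of~$G$ have a $\lambda$-rich partition~$\Pi$, and hence a set~$B$
as in Lemma~\ref{lem:predict}. We group these orientations according to $\Pi$,
$B$ and the directions of the edges meeting~$B$. There are $2^{O(n)}$ groups.

Fix a group~$\cA$. It determines the trace on~$B$ of every vertex. Let
$\cQ_{v,i}$ consist of those orientations of the edges from~$v$ to~$V_i$ which
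agree, up to at most $\alpha n$ exceptions, with some function of these traces.
Then $|\cQ_{v,i}|\le2^{3^K+\ent(\alpha)n}\le2^{\kappa n}$, and the sets
$Z_i(\omega)$ cover~$V$ for each $\omega\in\cA$. Take the cheap system given by
Lemma~\ref{lem:copies}. If~$W$ is a cover of $\omega\in\cA$, then no set
$Z_i(\omega)\setminus W$ contains a copy of a member of~$\cM_H$. Consequently
\begin{equation}\label{eq:split}
\text{$V\setminus W$ splits into $r$ sets which are $\cM_H$-free in~$\omega$.}
\end{equation}
There are at most $r^n$ such splits. For each of them there are at most
$2^{r\cdot g(n)}$ ways to orient the edges inside the sets, and at most
$2^{t(n-|W|)}$ ways to orient the edges between them. So
Lemma~\ref{lem:cheap}(b) applies with $R=r^n2^{r\cdot g(n)}$. Summing over the
groups gives~\eqref{eq:general}.

\smallskip\noindent\textbf{Step~2.} From now on let~$\cM_H$ contain a star and a
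matching, and let $D(G,H)\ge2^{t(n)}$. We show that for every fixed $\gamma>0$
some partition has at most $\gamma n^2$ inner edges.

Carry out Step~1 with $\beta\le\gamma/(2h)$. By Lemma~\ref{lem:cheap}(a), the
groups together contain at most $2^{t(n)-\Omega(n^2)}$ orientations without a
cover. So~\eqref{eq:split} holds for some~$\omega$ and some~$W$ with
$|W|\le\beta hn$. None of the~$r$ sets contains a matching of size~$h$, so each
spans at most $2hn$ edges. Adding~$W$ to one of them, we obtain a partition with
at most $\beta hn^2+2rhn\le\gamma n^2$ inner edges.

\smallskip\noindent\textbf{Step~3.} We now choose new constants. Let
$\lambda:=\min\{\lambda_1,\alpha\}$, take~$\delta$ from Lemma~\ref{lem:rich},
and set
\[
\gamma:=\min\{\delta,\alpha^2/8\}\qquad\text{and}\qquad
\beta:=\min\{\mu/(2h^2),\alpha/(4h)\}\,.
\]
Let $\Pi=(V_1,\dots,V_r)$ minimise the number of inner edges. By Step~2 there
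are at most $\gamma n^2$ of them. Let~$\cA$ be the set of $H$-free orientations
for which~$\Pi$ is $\lambda$-rich. By Lemma~\ref{lem:rich}(b) it contains all
but $o(2^{t(n)})$ of the $H$-free orientations. In particular it is non-empty,
and~(i) holds.

Let~$X$ be the set of vertices with at least $\alpha n$ neighbours in their own
class. Then $|X|\le2\gamma n/\alpha\le\alpha n/4$, and the minimality of~$\Pi$
gives~(ii).

Let $\cQ_{v,i}$ consist of the orientations in which~$v$ has fewer than
$\alpha n$ in-neighbours or fewer than $\alpha n$ out-neighbours in~$V_i$. Then
$|\cQ_{v,i}|\le2^{\kappa n}$, and we take the cheap system given by
Lemma~\ref{lem:copies}. Let $\omega\in\cA$. Clearly
$V_i\setminus X\subseteq Z_i(\omega)$.

We claim that every vertex~$v$ lies in some $Z_i(\omega)$. As~$\cM_H$ contains a
star, there is a vertex~$u$ such that $F-u$ is $r$-colourable. If~$v$ had
$\alpha n$ in-neighbours and $\alpha n$ out-neighbours in every class, then~(R2)
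would give a copy of~$H$ with~$u$ placed at~$v$. This proves the claim. Hence
there is a partition $U_1,\dots,U_r$ with $U_i\subseteq Z_i(\omega)$ and
$U_i\setminus X=V_i\setminus X$.

Suppose that~$W$ is a cover of~$\omega$. Then each $U_i\setminus W$ is
$\cM_H$-free. Every vertex of~$X$ has at least $\alpha n/2$ neighbours in
$V_i\setminus(X\cup W)$. So~$h$ vertices of~$X$ in $U_i\setminus W$ would yield
a matching of size~$h$ in this set, which is impossible. Thus
\begin{equation}\label{eq:X}
|X\setminus W|<rh\,.
\end{equation}
For a given~$W$ there are therefore at most $r^{rh}$ possibilities for the sets
$U_i\setminus W$, and Lemma~\ref{lem:cheap}(b) applies with
$R=r^{rh}2^{r\cdot g(n)}$. By Fact~\ref{fc:g} we have $R\le n^{O(1)}$, so only
$o(2^{t(n)})$ members of~$\cA$ have a cheap set. All other members have the
cover $W=\emptyset$. This proves~(iii). Since such members exist,
\eqref{eq:X} also gives $|X|<rh$.
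\end{proof}

\section{Proof of Theorem~\ref{thm:classes}}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
By Theorem~\ref{thm:orient} it suffices to estimate~$g(n)$. As~$F$ is not
edge-critical, all members of~$\cM_H$ have at least two edges, and so
$g(n)\ge1$.

In case~(a), consider a vertex of degree at least $2h$ in an $\cM_H$-free
orientation. If it has~$h$ out-neighbours then it has no in-neighbour, and vice
versa. So its edges can be oriented in at most two ways. As in
Fact~\ref{fc:g} there is a vertex cover of size at most $2h$, and hence
$g(n)=O(1)$.

In case~(b) we may assume by symmetry that every star in~$\cM_H$ has at least
two edges entering its centre. The $n-1$ orientations of $K_{1,n-1}$ with
exactly one such edge are then $\cM_H$-free. The upper bound is
Fact~\ref{fc:g}.

In case~(c) the lower bound is Fact~\ref{fc:g}. The upper bound follows from the
theorem of Buci\'c, Janzer and Sudakov~\cite{BJS} that $D(n,M)=2^{O(n)}$ for
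every $1$-almost antidirected forest~$M$.

For the upper bounds in~(d) and~(e) we use the argument of Kozma and
Moran~\cite{KM}. By Pajor's form of the Sauer--Shelah lemma, a family of
orientations of~$G$ has at most as many members as there are edge sets on which
it realises all orientations. For the family of $\cM_H$-free orientations, every
such edge set is $\cM_F$-free. Hence $g(n)=O\big(\ex(n,\cM_F)\log n\big)$. In
case~(d) we have $\ex(n,\cM_F)=O(n)$, as required.

For the lower bounds let $d:=\lfloor(n/8)^{1/(h+1)}\rfloor$. Let~$G$ be an
edge-maximal bipartite graph with classes $A,B$ of size $\lfloor n/2\rfloor$,
maximum degree at most~$d$, and no cycle of length at most~$h$. If some
$u\in A$ has degree less than~$d$, then every vertex of~$B$ of degree less
than~$d$ is within distance~$h$ of~$u$. There are at most $d^{h+1}\le n/8$ such
vertices. In any case $e(G)\ge dn/4$. Together with $g(n)\ge\ex(n,\cM_F)$ this
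completes case~(e).

In case~(d) we reverse a matching, as in~\cite{BJS}. Put
$k:=\lfloor n/16\rfloor$. Choosing edges one at a time, we see that~$G$ has at
least $(dn/8)^k/k!\ge d^k$ matchings of size~$k$. Direct the edges of one such
matching from~$B$ to~$A$, and all other edges from~$A$ to~$B$. Then every
subgraph on at most~$h$ vertices is a $1$-almost antidirected forest. Hence
$g(n)\ge k\log d=\Omega(n\log n)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:ER}}

Here a bounded number of vertices may be joined in one colour to large parts of
all classes. We charge their edges to $\ex(n,\cM_F)$, in the way that Allen,
B\"ottcher and Person~\cite{ABP} handle vertices of high degree in
$H$-decompositions.

\begin{proof}[Proof of Theorem~\ref{thm:ER}]
It remains to prove the upper bound. We work in the coloured setting and write
$e^*:=\ex(n,\cM_F)$. Let $\kappa$ and~$\lambda_1$ be given by
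Lemma~\ref{lem:copies}. Choose $\alpha\le\kappa/3$ sufficiently small, let
$K:=\lceil h/\alpha^r\rceil$, and choose $\lambda\le\min\{\lambda_1,\alpha\}$
sufficiently small in terms of~$K$. Take~$\delta$ from Lemma~\ref{lem:rich} and
let $\beta:=\mu/(2h^2)$.

Let~$G$ have at least $s^{t(n)}$ admissible colourings, and let~$\Pi$ minimise
the number of inner edges. By Lemma~\ref{lem:stab}(c) there are at most
$\delta n^2$ of these. Let~$\cA$ be the set of admissible colourings for
which~$\Pi$ is $\lambda$-rich. By Lemma~\ref{lem:rich}(b) it misses only
$o(s^{t(n)})$ admissible colourings. Let~$X$ be the set of vertices with at
least $s\alpha n$ neighbours in their own class, and hence in every class.

\smallskip\noindent\textbf{Step~1.} Let $\omega\in\cA$. Call a vertex
\emph{heavy} if, for some colour~$\sigma$, it has at least $\alpha n$ neighbours
of colour~$\sigma$ in every class. We claim that at most $sKe^*$ edges meet
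heavy vertices.

Suppose that~$K$ vertices are heavy for the same colour~$\sigma$. Choose
$x_i\in V_i$ independently and uniformly at random. In expectation, at least
$\alpha^rK\ge h$ of the~$K$ vertices are joined to all the~$x_i$ in
colour~$\sigma$. Since $\binom zh\ge z-h+1$ for all integers $z\ge0$, some
$h$-set of them is so joined with probability at least $1/\binom Kh$. This set
has at least $|V_i|/\binom Kh\ge\lambda n$ common neighbours of colour~$\sigma$
in every~$V_i$. Now~(R2) gives a monochromatic~$F$, a contradiction. So there
are fewer than $sK$ heavy vertices.

If~$\cM_F$ contains no star then $e^*\ge n-1$, and the claim follows. If it
contains a star, then $F-u$ is $r$-colourable for some~$u$. In this case~(R2)
shows that there are no heavy vertices at all.

\smallskip\noindent\textbf{Step~2.} Next we define a cheap system. For
$v\in V_i\setminus X$ let $\cQ_{v,i}$ consist of all colourings of the edges
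from~$v$ to~$V_i$, and let all other sets $\cQ_{v,i}$ be empty.
Lemma~\ref{lem:copies} provides~$\cC_S$ for $|S|\ge2$. For $v\in X$ let
$\cC_{\{v\}}$ consist of the colourings of the edges at~$v$ in which~$v$ is not
heavy. For $v\notin X$ let $\cC_{\{v\}}:=\emptyset$.

We check~\eqref{eq:cheap} for $v\in X$, by a calculation from~\cite{ABKS}. In a
member of $\cC_{\{v\}}$, each colour~$\sigma$ has a class $V_{i(\sigma)}$ in
which~$v$ has fewer than $\alpha n$ neighbours of that colour. Let~$a_i$ be the
number of colours with $i(\sigma)=i$. Then $\sum_ia_i=s$, and $a_i<s$ for
all~$i$ because $v\in X$. The non-zero~$a_i$ are thus $(1,1)$ if $s=2$, and
$(2,1)$ or $(1,1,1)$ if $s=3$. In each case
$\prod_i(s-a_i)\le\frac89s^{r-1}$. Therefore
\[
|\cC_{\{v\}}|\le r^s\,2^{s\ent(\alpha)n}
\big(\tfrac89s^{r-1}\big)^{(1/r+\lambda)n}\le s^{(1-1/r-\mu)n}\,,
\]
where we used $\log_s(9/8)>1/10$ and that $\alpha$ and~$\lambda$ are small.

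\smallskip\noindent\textbf{Step~3.} Suppose that~$W$ is a cover of some
$\omega\in\cA$. Then every vertex of $X\setminus W$ is heavy. Moreover, no set
$V_i\setminus(X\cup W)$ contains a monochromatic member of~$\cM_F$, so each of
these sets spans at most $se^*$ edges. By Step~1,
\begin{equation}\label{eq:edges}
e(G-W)\le t(n-|W|)+s(r+K)e^*\,.
\end{equation}
Hence Lemma~\ref{lem:cheap}(b) applies with $R=s^{s(r+K)e^*}$, and~$G$ has at
most $3R\,s^{t(n)}$ admissible colourings. This proves the theorem if
$e^*\ge1$. If $e^*=0$, then $R=1$ and the same lemma shows that some member
of~$\cA$ has no cheap set. Then~\eqref{eq:edges} holds with $W=\emptyset$, so
$e(G)\le t(n)$, and we are again done.
\end{proof}

\section{Proof of Theorem~\ref{thm:sheats}}

In this section $r=2$ and $t:=t(n)=\lfloor n^2/4\rfloor$.

\begin{proof}[Proof of Theorem~\ref{thm:sheats}{\rm(a)} and {\rm(b)}]
By reversing all edges we may assume that~$H$ has type $(0,0)$, $(0,2)$ or
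$(1,2)$. The family~$\cM_H$ contains the matching of size two. Its stars are
those formed by one edge at the centre from each triangle. Let $\varphi(d)$ be
the number of $\cM_H$-free orientations of $K_{1,d}$. Then $\varphi(1)=2$, and
for $d\ge2$ we have $\varphi(d)=d+1$, $2$ or~$1$ for the three types
respectively. Put $\varphi:=\varphi(\lfloor n/2\rfloor)$. Let $\theta:=2$ for
odd~$n$ and $\theta:=3/2$ for even~$n$.

Let $\{v\},A,B$ be the classes of~$G_n$, with $|A|=a$ and $|B|=b$. Every bowtie
in~$G_n$ has centre~$v$. So an orientation is $H$-free if the star from~$v$
to~$A$, or the star from~$v$ to~$B$, is $\cM_H$-free. Hence
\begin{equation}\label{eq:Gn}
D(G_n,H)\ge2^{ab}\big(\varphi(a)2^b+\varphi(b)2^a-\varphi(a)\varphi(b)\big)
=\big(\theta-o(1)\big)\varphi\,2^t\,.
\end{equation}
For type $(1,2)$, the orientations in which~$v$ has exactly one in-neighbour in
each of $A$ and~$B$ are also $H$-free. If $n=2m+1$, this gives
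\[
D(G_n,H)\ge2^{m^2}(2^{m+1}-1+m^2)>2^{t+1}=2^{\ex(n,F)}\,.
\]

Now let~$G$ satisfy $D(G,H)=D(n,H)$. For type $(1,2)$ assume in addition that
$D(G,H)>2^{t+1}$, so that $e(G)\ge t+2$. We must show that $G=G_n$, and that~$n$
is odd if the type is $(1,2)$. By~\eqref{eq:Gn} and this assumption, the ratio
$D(G,H)/2^t$ is at least $(3/4-o(1))n$, $3-o(1)$ or~$2$ for the three types
respectively.

Apply Theorem~\ref{thm:main} with some $\alpha\le1/100$. For a partition
$U=(U_1,U_2)$ as in~(iii), let $N(U)$ be the number of $H$-free orientations in
which both classes are $\cM_H$-free. If $N(U)>0$, then the edges in each~$U_i$,
if there are any, form a star or a triangle. Let~$d$ be the maximum degree of
the graph of inner edges. We claim that if both classes contain edges, then
\begin{equation}\label{eq:both}
N(U)\le64d^2\,(15/16)^{\min\{d,n/3\}-1}\,2^t\,.
\end{equation}

Indeed, there are at most $(8d)^2$ ways to orient the inner edges. Fix one. Say
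$v\in U_1$ has~$d$ neighbours in~$U_1$, and $x'y'$ is an edge in~$U_2$. For all
but at most one of these neighbours~$u$, the edge $uv$ has at~$u$ the direction
of some edge of~$H$ at the centre. For at least $\min\{d,n/3\}-1$ such
vertices~$u$ choose distinct vertices $z_u\in U_2\setminus\{x',y'\}$. The
quadruples of pairs $\{uz_u,vz_u,ux',uy'\}$ are disjoint. If a quadruple
consists of edges, then one of its sixteen orientations creates a copy of~$H$
with centre~$u$. If not, it has at most eight orientations. This
proves~\eqref{eq:both}.

\smallskip\noindent\textbf{Case~1: $X=\emptyset$.} There is only one~$U$, we
have $d<\alpha n$, and $D(G,H)\le N(U)+o(2^t)$. For type $(0,0)$ we get
$N(U)\le8\alpha n2^t$, using~\eqref{eq:both} if both classes contain edges. This
is too small.

For the other two types the classes contain no triangles, so each has at most
two $\cM_H$-free orientations. Suppose that one class has no edges, or that
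there are fewer than~$t$ crossing edges. Then $N(U)\le2^{t+1}$, which is too
small for type $(0,2)$. For type $(1,2)$, the bound $e(G)\ge t+2$ forces one
class to contain two edges. That class has a single $\cM_H$-free orientation,
so $N(U)\le2^t$, which is again too small.

Hence the crossing edges form $T_2(n)$ and both classes contain edges. Fix the
orientation of the inner edges, say with $x\to y$ in~$U_1$ and $x'\to y'$
in~$U_2$, and orient the crossing edges at random. With probability $1-o(1)$,
each of these two edges forms triangles of all four possible orientations with
vertices outside $\{x,y,x',y'\}$. Assume this, and consider the crossing
$4$-cycle on these four vertices in an $H$-free orientation. For type $(0,2)$,
the vertex~$x$ is not a sink of this cycle and~$y$ is not a source, an event of
probability $9/16$. For type $(1,2)$ the cycle has no sink, an event of
probability $1/8$. So $N(U)/2^t$ is at most $9/4+o(1)$ or $1/2+o(1)$
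respectively. Thus Case~1 does not occur.

\smallskip\noindent\textbf{Case~2: $X\ne\emptyset$.} As~$X$ is bounded, some~$U$
has $N(U)=\Omega(2^t)$. Let $v\in X$, say $v\in U_1$. By~(ii), the edges
in~$U_1$ form a star with centre~$v$ and at least $\alpha n/2$ leaves. By
\eqref{eq:both}, there are no edges in~$U_2$. So $X=\{v\}$, and the sets
$A:=V_1\setminus\{v\}$ and $B:=V_2\setminus\{v\}$ are independent. Let
$e_1:=e(A\cup\{v\},B)$ and $e_2:=e(A,B\cup\{v\})$. By~(i) and~(iii),
\begin{equation}\label{eq:apex}
D(G,H)\le(1+3\alpha)\,\varphi\,(2^{e_1}+2^{e_2})+o(2^t)\,.
\end{equation}
Both $e_1$ and~$e_2$ are at most~$t$. For odd~$n$, we have $e_1=e_2=t$ only if
$G=G_n$. For even~$n$, if one of them equals~$t$, then the other is at most
$t-1$, with equality only if $G=G_n$. Hence $2^{e_1}+2^{e_2}\le\theta2^t$, and
$2^{e_1}+2^{e_2}\le(\theta-\frac14)2^t$ unless $G=G_n$. Comparing
\eqref{eq:apex} with~\eqref{eq:Gn}, we conclude that $G=G_n$. For type $(1,2)$
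and even~$n$, inequality~\eqref{eq:apex} gives $D(G,H)<2^{t+1}$, contrary to our
assumption. So~$n$ is odd for this type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sheats}{\rm(c)}]
Take disjoint copies $Q_1,\dots,Q_5$ of $K_{3,3}$, where~$Q_k$ has classes $A_k$
and~$B_k$. We join them cyclically by five \emph{links} of two edges each.
\begin{itemize}
\item For $k\le3$, link~$k$ joins one vertex of~$B_k$ to two vertices of
$A_{k+1}$.
\item Link~$4$ consists of two disjoint edges between $B_4$ and~$A_5$.
\item Link~$5$ consists of edges $xx'$ and $yy'$, where $x\in A_5$, $y\in B_5$,
$x'\in A_1$ and $y'\in B_1$.
\end{itemize}
Call this graph~$F$. To obtain~$H$, give links $1$, $2$ and~$3$ the three
non-isomorphic orientations of $K_{1,2}$, direct the $4$-cycle $xx'y'y$
cyclically, and orient all other edges arbitrarily.

Consider a $2$-colouring of $V(F)$ with at most two monochromatic edges. It is
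proper on each~$Q_k$, since $K_{3,3}$ is $3$-edge-connected. So in each link
either both edges or neither are monochromatic. By parity an odd number of
links, and hence exactly one, is monochromatic. Conversely, every link can be
made the only monochromatic one. For links $1$ to~$4$ the two edges then have
the same colour, and for link~$5$ they have different colours.

It follows that $\chi(F)=3$ and that~$F$ is not edge-critical. Moreover, $\cM_H$
contains all orientations of $K_{1,2}$ and of the matching of size two. These
two graphs are therefore the minimal members of~$\cM_F$, and~$H$ satisfies the
hypothesis of Conjecture~\ref{conj}(c).

Let~$G$ be obtained from $T_2(n)$ by adding one edge to each class. Then~$G$
contains~$F$, and every copy of~$F$ maps link~$5$ to the two added edges. So
every copy of~$H$ requires a directed $4$-cycle through both added edges.
Exactly a quarter of the orientations of~$G$ contain such a cycle. Thus
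$D(n,H)\ge\frac34\cdot2^{t+2}=3\cdot2^t$.

Finally, suppose that an $F$-free graph~$G'$ has at least $t+2$ edges. All of
its orientations are $H$-free, so Theorem~\ref{thm:main}(iii) splits it into two
classes with at most one edge each. But then~$G'$ is isomorphic to~$G$, which
contains~$F$. Hence $\ex(n,F)\le t+1$, and $D(n,H)\ge\frac32\cdot2^{\ex(n,F)}$.
\end{proof}

\end{document}
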